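\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\Qpbar{\overline{\Q}_p}
\def\OL{\mathcal{O}}
\def\La{\Lambda}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\SL{\mathrm{SL}}
\def\Sym{\mathrm{Sym}}
\def\Hom{\mathrm{Hom}}
\def\Fil{\mathrm{Fil}}
\def\dR{\mathrm{dR}}
\def\Dcris{D_{\mathrm{cris}}}
\def\eps{\varepsilon}
\def\qq{\mathsf{q}}
\def\p{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example/Question}

\numberwithin{equation}{section}

\title{Algebraic Cycles Attached to an Elliptic Curve\\
and a Cusp Form of Large Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

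\begin{document}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $f$ be a
newform of weight $k$. This note concerns algebraic cycles on the tensor
product of the motive of $f$ with $\Sym^{k-2}E$. We show that certain natural
cycles on this motive have linearly independent Abel--Jacobi images for
\emph{every} $f$ of a given level and large weight. The curve $E$ need not
have complex multiplication.

Fix $N\geq 5$, and put $r=k-2\geq 1$. Let $W$ be the Kuga--Sato variety of
dimension $r+1$ over $X_1(N)$. Let $H\subset
H^{r+1}(W_{\overline{\Q}},\Qpbar)$ be the parabolic cohomology of weight $k$,
and put $S=\Sym^r H^1(E_{\overline K},\Qpbar)$. The Galois module $H$ is a sum
of copies of the two-dimensional representations $V_f$ attached to the
newforms $f$ of weight $k$ and level dividing $N$.

If $x=(E,P)$ is a point of $Y_1(N)(K)$, then the fibre of $W$ over $x$ is
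$E^r$. The diagonal of $E^r\times E^r$ is thus a cycle of codimension $k-1$ on
$W\times E^r$. The usual projectors turn it into a null-homologous cycle
$\Delta_x$, whose Abel--Jacobi image we denote by
$$\kappa(x)\in H^1\bigl(K,H\otimes S(k-1)\bigr).$$
Call a prime $p$ {\em suitable} for $x$ if $p\equiv 1 \bmod N$, and $E$ has
good ordinary reduction at some prime $\p$ of $K$ with $K_{\p}=\Q_p$.
Infinitely many primes are suitable.

\begin{theorem}
\label{theorem:main}
Let $x\in Y_1(N)(K)$, and let $p$ be suitable for $x$. There is a constant
$k_0$, depending only on $N$ and $p$, such that for every newform $f$ of weight
$k\geq k_0$ and level dividing $N$, the map
$$\Hom_{G_{\Q}}(H,V_f)\longrightarrow H^1\bigl(K,V_f\otimes S(k-1)\bigr),
\qquad h\mapsto h(\kappa(x)),$$
is injective.
\end{theorem}

For forms of level one, no rational torsion point is needed. Take the
Abel--Jacobi images of all null-homologous cycles of codimension $k-1$ on
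$W\times E^r$ defined over $K$, and apply to them all the maps
$h\in\Hom_{G_{\Q}}(H,V_f)$. Let $\rho_p(f,E)$ be the dimension of the subspace
of $H^1(K,V_f\otimes S(k-1))$ that these classes span. Write $\sigma(n)$ for
the number of divisors of $n$.

\begin{theorem}
\label{theorem:second main}
Suppose that $E$ has a $K$-rational cyclic subgroup of order $n\geq 1$, and
take $N$ divisible by $n$. There are infinitely many primes $p$ such that
$$\rho_p(f,E)\geq \sigma(n)$$
for every cuspidal eigenform $f$ of level one and weight $k\geq k_0(N,p)$. If
$E$ does not have complex multiplication, then for all large $k$, the group of
null-homologous cycles of codimension $k-1$ on $W\times E^r$ defined over $K$,
modulo algebraic equivalence, has rank at least
$\sigma(n)\cdot\dim S_k(\SL_2(\Z))$.
\end{theorem}

The case $n=1$ applies to every elliptic curve. The interest of these
statements comes from the following instance of the conjectures of
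Beilinson~\cite{Be}, Bloch~\cite{Bl} and Bloch--Kato~\cite{BK}.

\begin{conj}
\label{conj:bb}
The number $\rho_p(f,E)$ is the order of vanishing of
$L(f\times\Sym^{k-2}E/K,s)$ at the central point $s=k-1$.
\end{conj}

In particular, a zero of the $L$-function should always be accounted for by a
cycle. Theorem~\ref{theorem:second main} proves this half of the conjecture for
any given $E$ and all $f$ of level one and large weight. If $K=\Q$ and $E$ does
not have complex multiplication, the sign of the functional equation is
$(-1)^{k/2}$ (Remark~\ref{remark:sign}). For $k\equiv 2 \bmod 4$ the
$L$-function therefore does vanish, and the theorem supplies the predicted
cycle. For $k\equiv 0\bmod 4$ there is a cycle although the sign is $+1$.

We do not prove Conjecture~\ref{conj:bb} in full. We obtain no upper bound for
$\rho_p(f,E)$, and no zeros of the $L$-function beyond the one forced by its
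sign.

When $E$ has complex multiplication, $\Delta_x$ is one of the generalized
Heegner cycles of Bertolini, Darmon and Prasanna~\cite{BDP}, whose definition
we have borrowed. The motive then breaks up, over the CM field, into pieces of
rank two. There is an anticyclotomic $p$-adic $L$-function which detects the
cycle, and much is known about its non-vanishing; see
Burungale~\cite{Bu} and Castella--Hsieh~\cite{CH}. Non-triviality modulo
algebraic equivalence for such cycles is studied in~\cite{BDLP}, following
Schoen~\cite{Schoen}.

Without complex multiplication, the motive has rank $2k-2$ and does not
decompose in this way. For a fixed $f$, one can pass from the generic point of
the modular curve to most of its closed points by Hilbert irreducibility, in
the manner of N\'eron and Terasoma~\cite{Te}. Such an argument says nothing
about a prescribed curve, and its exceptional set grows with $k$. We know of no
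earlier non-vanishing result for a fixed curve without complex multiplication
and forms of growing weight.

\medskip

Theorem~\ref{theorem:second main} is deduced from Theorem~\ref{theorem:main} at
the end of Section~\ref{section:cohomology}, and the latter is a local
statement at $p$. As in the work of Coleman~\cite{Co} and in~\cite{BDP}, the
class $h(\kappa(x))$ is governed by the value at $x$ of a $p$-adic Eichler
integral. At a CM point this value can be computed, because the point is fixed
by the canonical lift of Frobenius. At other points there is no such formula,
and we instead assume that the value is zero and expand around the canonical
lift of the reduction of $x$. Serre--Tate expansions are elements of the
Iwasawa algebra of $\Z_p$, a point of view going back to Katz and used
in~\cite{Bu} and~\cite{CH}. The assumption forces the moments of one such
element to decay or to grow exponentially. Both are ruled out by the finiteness
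of the number of eigenforms mod $p$, which bounds the $\lambda$-invariant
independently of the weight.

\section{Iwasawa Theory}
\label{section:iwasawa}

Fix a prime $p\geq 5$. Let $v$ be the valuation on $\C_p$ with $v(p)=1$, and
let $\OL$ be the ring of integers. We use throughout that $v(n!)\leq n/4$.

We identify $\La=\OL[[q-1]]$ with the ring of $\OL$-valued measures on $\Z_p$,
by $h=\int q^z\,d\mu(z)$. The coefficient of $(q-1)^n$ in $h$ is then
$\int\binom{z}{n}d\mu$. The measure $\mu$ is supported on $\Z_p^{\times}$ if
and only if $\sum_{\zeta^p=1}h(\zeta q)=0$. We let $\lambda(h)$ be the least
$n$ for which the coefficient of $(q-1)^n$ is a unit, with $\lambda(h)=\infty$
if there is none.

The elements of $\La[1/p]$ are the bounded analytic functions on the open disc
$D=\{|q-1|<1\}$. The function $t=\log q$ is analytic on $D$ but unbounded. The
derivation $\theta=q\,d/dq=d/dt$ preserves $\La$, where it multiplies measures
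by $z$, and it is surjective on the analytic functions on $D$. On $1+p\OL$ we
use $t$ as a coordinate, so that $h(0)$ means the value at $q=1$.

\begin{lemma}
\label{lemma:moments}
Let $h\in\La$ correspond to a measure $\mu$ supported on $\Z_p^{\times}$, and
let $B\geq p$ be a power of $p$ with $B>\lambda(h)$. Then any $B$ consecutive
integers include one, $j$, for which
$$v\Bigl(\int z^{-j}\,d\mu\Bigr)<B.$$
\end{lemma}

\begin{proof}
Let $j_0$ be the first of the integers, and put $n=\lambda(h)$. Modulo $p$, the
function $z^{j_0}\binom{z}{n}$ on $\Z_p^{\times}$ depends only on
$z^{-1} \bmod B$. The functions $\binom{y}{i}$ with $i<B$ form a basis of the
$\F_p$-valued functions of $y \bmod B$. Hence there are integers $c_i$ with
$$\binom{z}{n}\equiv\sum_{i<B}c_i\,z^{-j_0}\binom{z^{-1}}{i}\pmod p
\qquad (z\in\Z_p^{\times}).$$
The integral of the left side is a unit, so that of the right side is too.
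After multiplication by $B!$, the right side is an integral combination of the
$z^{-j}$ with $j_0\leq j<j_0+B$. Since $v(B!)<B$, the lemma follows.
\end{proof}

The next lemma is a similar bound for the formal integrals
$\int_0^1y^{j-1}g(\tau y)\,dy$. Its proof is the classical inversion of a
Cauchy matrix by partial fractions. Write $\ell(m)$ for the real number
$\log(3m)/\log p$.

\begin{lemma}
\label{lemma:cauchy}
For each $\lambda\geq 0$ there is an $m_0=m_0(p,\lambda)$ with the following
property. Let $g\in\La$ satisfy $\lambda(g)\leq\lambda$, let $v(\tau)=1$, and
put
$$c_n=\frac{\theta^ng(0)\,\tau^n}{n!},\qquad
R(j)=\sum_{n\geq 0}\frac{c_n}{n+j}.$$
Then for each $m\geq m_0$ there is a $j$ with $m\leq j<2m$ and
$v(R(j))\leq 2\lambda+\ell(m)$.
\end{lemma}

\begin{proof}
We have $v(c_n)\geq 3n/4$ for all $n$. The numbers $\theta^ng(0)$ are the
moments of the measure attached to $g$, and $\lambda!\binom{z}{\lambda(g)}$ is
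an integral polynomial of degree at most $\lambda$. So there is an
$n_0\leq\lambda$ with $v(\theta^{n_0}g(0))\leq\lambda$, and then
$v(c_{n_0})\leq 2\lambda$.

Choose $m_0>\lambda$ so that $3n/4-2\ell(n)>2\lambda$ for all $n\geq m_0$.
For $m\geq m_0$, consider the rational function
$$A(X)=\frac{\prod_{0\leq n<m,\ n\neq n_0}(X-n)}{\prod_{m\leq j<2m}(X+j)}
=\sum_{m\leq j<2m}\frac{\alpha_j}{X+j}.$$
One has
$$\alpha_j=\pm\frac{j(j+1)\cdots(j+m-1)}{(j+n_0)\,(j-m)!\,(2m-1-j)!},
\qquad
A(n_0)=\pm\frac{n_0!\,(m-1-n_0)!}{\prod_{m\leq j<2m}(n_0+j)}.$$
A product of $m$ consecutive integers is divisible by $m!$, and hence by
$i!\,(m-1-i)!$ for each $0\leq i<m$. Thus $v(\alpha_j)\geq-\ell(m)$ and
$v(A(n_0))\leq 0$. The partial fraction expansion then gives
$v(A(n))\geq-2\ell(n)$ for $n\geq m$. Now
$$\sum_{m\leq j<2m}\alpha_jR(j)=c_{n_0}A(n_0)+\sum_{n\geq m}c_nA(n).$$
On the right, the first term has valuation at most $2\lambda$, and each other
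term has valuation greater than $2\lambda$. So some $\alpha_jR(j)$ has
valuation at most $2\lambda$.
\end{proof}

Given an integer $k\geq 3$ and elements $a\in\OL$, $u\in\Z_p^{\times}$, we
define operators on the analytic functions on $D$ by
$(\varphi h)(q)=h(q^{pu^{-2}})$ and
\begin{equation}
\label{eqn:Q}
Q_j=1-a\,p^{-j}u^{2j-k}\varphi+p^{k-1-2j}u^{4j-2k}\varphi^2 .
\end{equation}
Since $\theta\varphi=pu^{-2}\varphi\theta$, we have
$\theta Q_j=Q_{j-1}\theta$.

\begin{theorem}
\label{theorem:iwasawa}
For each $\lambda\geq 0$ there is a $k_0=k_0(p,\lambda)$ with the following
property. Let $k\geq k_0$, and let $a$, $u$ be as above. Let $g\in\La$ be such
that $Q_0g$ is supported on $\Z_p^{\times}$ and $\lambda(Q_0g)\leq\lambda$. Let
$\tau\in\C_p$ be zero or have positive integral valuation, and define analytic
functions $F_j$ on $D$ by
$$F_0=g,\qquad \theta F_j=F_{j-1},\qquad F_j(\tau)=0\qquad(j\geq 1).$$
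Then $Q_jF_j$ is unbounded for some $j$ with $1\leq j\leq k-1$.
\end{theorem}

\begin{proof}
Fix a power $B\geq p$ of $p$ with $B>\lambda$. Fix $m\geq\max(m_0,3B)$ so large
that
\begin{equation}
\label{eqn:m}
v((m-1)!)-3B>2\lambda+\ell(m),
\end{equation}
and put $k_0=4m+1$. Suppose that all the $Q_jF_j$ with $j\leq k-1$ are bounded.

Let $\mu$ be the measure attached to $Q_0g$. The functions
$$\delta_j=Q_jF_j-\int z^{-j}q^z\,d\mu\qquad(0\leq j\leq k-1)$$
are bounded, and satisfy $\delta_0=0$ and $\theta\delta_j=\delta_{j-1}$. If
$\delta_{j-1}=0$ and $j\leq k-2$, then $\delta_j$ is a constant $c$ and
$\delta_{j+1}=ct+c'$. As $t$ is unbounded, $c=0$. Thus $\delta_j=0$ for all
$j\leq k-2$. We evaluate at $q=1$, using that $(\varphi h)(0)=h(0)$, and obtain
\begin{equation}
\label{eqn:key}
\int z^{-j}\,d\mu=e_jF_j(0),\qquad
e_j=1-a\,p^{-j}u^{2j-k}+p^{k-1-2j}u^{4j-2k}.
\end{equation}
We shall use this only for $j<2m$. In that range the last term of $e_j$ is
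integral, so that $v(e_j)\geq\min(0,v(a)-j)$, with $v(e_j)=v(a)-j$ if $j>v(a)$.

Suppose first that $v(a)\geq 3B$, or that $v(\tau)\geq 2$ (we include $\tau=0$
here). Taylor expansion at $\tau$ gives
$$F_j(0)=\sum_{n\geq 0}\theta^ng(\tau)\,\frac{(-\tau)^{n+j}}{(n+j)!},$$
so $v(F_j(0))\geq j(v(\tau)-1/4)$. Under either hypothesis,
$v(e_jF_j(0))\geq 3j/4>B$ for $2B\leq j<3B$. By~(\ref{eqn:key}), this
contradicts Lemma~\ref{lemma:moments}.

There remains the case $v(a)<3B$ and $v(\tau)=1$. The elements $h\in\La$ with
$\lambda(h)>\lambda$ form an ideal stable under $\varphi$, so
$\lambda(g)\leq\lambda$. With $R(j)$ as in Lemma~\ref{lemma:cauchy}, termwise
integration gives
$$F_j(0)=\frac{1}{(j-1)!}\int_{\tau}^{0}(-s)^{j-1}g(s)\,ds
=\frac{(-\tau)^j}{(j-1)!}\,R(j).$$
The left side of~(\ref{eqn:key}) is integral. For $m\leq j<2m$ we therefore
have
$$0\leq (v(a)-j)+j-v((j-1)!)+v(R(j)).$$
By~(\ref{eqn:m}), this gives $v(R(j))>2\lambda+\ell(m)$ for all such $j$,
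contradicting Lemma~\ref{lemma:cauchy}.
\end{proof}

\section{Cohomology of Kuga--Sato Varieties}
\label{section:cohomology}

We resume the notation of the introduction, and write $Y=Y_1(N)$, with
universal curve $\EE$. The variety $W$ has a smooth proper model over
$\Z[1/N]$ (\cite{BDP}, Appendix). Let $\eps$ be Scholl's projector, which lies
in the rational group ring of a finite group of automorphisms of $W$ over
$X_1(N)$. It cuts out $H$ from the total cohomology of $W$, and $S$ from that
of the fibre $W_x=E^r$ (\cite{Scholl}; \cite{BDP}, \S 2). The cycle $\Delta_x$
is obtained by applying $\eps$ to both factors of the diagonal.

The cohomology sequence of the pair $(W,W_x)$ gives an extension of Galois
modules
\begin{equation}
\label{eqn:extension}
0\longrightarrow S\longrightarrow \eps H^{r+1}(W,W_x)\longrightarrow H
\longrightarrow 0.
\end{equation}
Its Poincar\'e dual is the Gysin sequence of $W_x\subset W$. The class
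$\kappa(x)$ is obtained by tensoring the Gysin sequence with $S$, twisting, and
pulling back along the class of the diagonal (\cite{BDP}, \S 3.1). So up to
sign, $\kappa(x)$ is the class of~(\ref{eqn:extension}). If $h\colon H\to V_f$
is non-zero, its dual has as image an irreducible $G_{\Q}$-submodule
$V\subset H$. Then $h(\kappa(x))=0$ if and only if~(\ref{eqn:extension}) splits
over $V$.

Until the proof of Theorem~\ref{theorem:local}, we fix a prime
$p\equiv 1\bmod N$, a point $x\in Y(\Z_p)$ with ordinary reduction $\bar x$,
and an irreducible $G_{\Q}$-submodule $V\subset H$. Note that $p\geq 7$. We use
the crystalline comparison theorem in the following form (\cite{Fa}; see
also~\cite{Be2}).

\begin{theorem}
\label{theorem:comparison}
Let $W$ be smooth and proper over $\Z_p$, and let $Z\subset W$ be a divisor
smooth over $\Z_p$. Then the $p$-adic \'etale cohomology of the pair $(W,Z)$ is
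crystalline. Its filtered Frobenius module is $H^*_{\dR}(W,Z)$, with the Hodge
filtration and the crystalline Frobenius. This identification is functorial
and respects the long exact sequence of the pair.
\end{theorem}

The Hecke operators away from $N$ act on $V$ by scalars. Hence
$\Fil^{r+1}\Dcris(V)$ is spanned by a cusp form
$$g(z)=\sum_{d\mid N/N'}c_d\,f'(dz),\qquad c_d\in\Qpbar,$$
where $f'$ is a newform of some level $N'$ dividing $N$. We scale $g$ so that
$\min v(c_d)=0$. Let $a$ be the $T_p$-eigenvalue of $g$. Since
$p\equiv 1\bmod N$, Frobenius on $\Dcris(V)$ is annihilated by
$$\Pi(X)=X^2-aX+p^{k-1}$$
(\cite{Scholl}, \cite{Sa}). Let $\LL=\Sym^rH^1_{\dR}(\EE/Y)$, with its
Gauss--Manin connection $\nabla$, and write $\omega_g$ for the section of
$\Fil^r\LL\otimes\Omega^1$ attached to $g$.

Let $U$ be the affinoid of points of $Y$ with good ordinary reduction.
Division by the canonical subgroup defines a lift $\Phi\colon U\to U$ of
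Frobenius, finite of degree $p$. Pulling back by the quotient isogeny gives a
horizontal action of $\Phi$ on $\LL$, which is the crystalline Frobenius
\cite{Ka1}. As $\bar x$ is defined over $\F_p$, the map $\Phi$ preserves the
residue disc of $\bar x$. We extend scalars linearly to $\C_p$.

By Serre--Tate theory (\cite{Ka2}, \S\S 2--4), the deformation space of
$\bar x$ over the Witt vectors of $\overline{\F}_p$ has a coordinate $q$, with
$q=1$ the canonical lift. On it, $H^1_{\dR}(\EE)$ has an integral basis
$\omega,\eta$ such that $\omega$ spans $\Fil^1$ and
$$\nabla\omega=\eta\,dt,\qquad\nabla\eta=0\qquad(t=\log q).$$
Here $\omega$ is the invariant differential coming from a trivialization of the
formal group. We identify the residue disc with $D$ by means of $q$. The point
$x$ is unramified, so $\tau=t(x)$ is zero or has positive integral valuation.
If $u\in\Z_p^{\times}$ is the unit root of Frobenius at $\bar x$, then
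\begin{equation}
\label{eqn:frobenius}
\Phi\eta=u\eta,\qquad\Phi\omega=pu^{-1}\omega,\qquad\Phi^*q=q^{pu^{-2}}.
\end{equation}
Indeed, $\eta$ spans the unit root line, which gives the first formula. The
second holds because $\Phi$ preserves $\Fil^1$ and multiplies the cup product
by $p$. The third holds because $\Phi$ is horizontal and fixes the canonical
lift.

On $D$ we write $\omega_g=g(t)\,\omega^r\,dt$, with $g(t)\in\La$. We define
$Q_j$ and $F_j$ from $k$, $a$, $u$, $g(t)$ and $\tau$ as in
Section~\ref{section:iwasawa}.

\begin{lemma}
\label{lemma:lambda}
The element $Q_0g$ of $\La$ is supported on $\Z_p^{\times}$, and
$\lambda(Q_0g)$ is bounded in terms of $N$ and $p$ alone.
\end{lemma}

\begin{proof}
On sections of $\Fil^r\LL\otimes\Omega^1$, that is, on $p$-adic modular forms
of weight $k$, the operator $p^{1-k}\Phi$ is the usual $V_p$. It acts on
Fourier expansions by $\qq\mapsto\qq^p$, and on $D$ by $u^{-k}\varphi$,
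by~(\ref{eqn:frobenius}). So $Q_0g$ is the expansion on $D$ of
$$g^{\flat}=(1-aV_p+p^{k-1}V_p^2)g=\sum_{p\nmid n}a_n(g)\,\qq^n.$$
This form is killed by $U_p$. The operator $U_p$ is $p^{-1}$ times the trace
along $\Phi$ (\cite{Ka1}, \S 3.11), and the fibres of $\Phi$ on $D$ are the
orbits of $q\mapsto\zeta q$ with $\zeta^p=1$. This proves the first assertion.

If $d$ is least with $c_d$ a unit, then $a_d(g)$ is a unit, and $p\nmid d$.
Thus the reduction of $g^{\flat}$ is non-zero. By a theorem of Serre, Tate and
Jochnowitz, only finitely many systems of eigenvalues of the operators $T_l$,
$l\neq p$, occur in mod $p$ forms of a given level and arbitrary weight
(\cite{Jo}; \cite{Ed}, Thm.~3.4). So the Fourier expansion of $g^{\flat}$
reduces into a finite-dimensional $\overline{\F}_p$-vector space which depends
only on $N$ and $p$.

Mod $p$ forms of all weights are functions on the Igusa curve over the ordinary
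locus. That curve is irreducible, so such a function is determined by its
Fourier expansion. The reductions of all the forms $g^{\flat}$ therefore span a
finite-dimensional space of functions. The non-zero elements of this space
vanish to bounded order at each of the finitely many points lying over
$Y(\F_p)$. Finally, by the choice of $\omega$, the reduction of $Q_0g$ is, up
to a unit, the Taylor expansion of the reduction of $g^{\flat}$ at one of these
points.
\end{proof}

\begin{lemma}
\label{lemma:bounded}
If~(\ref{eqn:extension}) splits over $V$ as a sequence of
$G_{\Q_p}$-modules, then $Q_jF_j$ is bounded on $D$ for $1\leq j\leq k-1$.
\end{lemma}

\begin{proof}
Put $M=\eps H^{r+1}_{\dR}(W,W_x)$. We may view $\omega_g$ as a regular
$(r+1)$-form on $W$. It restricts to zero on $W_x$, and so defines a class
$\xi\in\Fil^{r+1}M$. Since $\Fil^{r+1}\Sym^rH^1_{\dR}(E)=0$, this is the only
class in $\Fil^{r+1}M$ lifting $g$. By Theorem~\ref{theorem:comparison}, a
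splitting over $V$ gives a map $\Dcris(V)\to M$ which respects the filtration
and Frobenius. It must take $g$ to $\xi$. Hence $\xi$ is killed by $\Pi$
evaluated at Frobenius.

We now restrict to the convergent cohomology of the pair
$(\EE^r|_U,W_x)$. This restriction commutes with Frobenius. The $\eps$-part of
the cohomology of $\EE^r$ relative to $U$ is $\LL$, placed in degree $r$. The
cohomology of $\bar x$ with coefficients in $\LL$ is computed by the de Rham
complex of its tube $D$, which maps quasi-isomorphically to the fibre $\LL_x$
by evaluation at $x$. So the $\eps$-part of the target, in degree $r+1$, is
$$\frac{\bigl\{(\beta,F)\ :\ \beta\in(\LL\otimes\Omega^1)(U),\ F\in\LL(D),\
\nabla F=\beta|_D\bigr\}}{\bigl\{(\nabla G,\,G|_D)\ :\ G\in\LL(U)\bigr\}},$$
with Frobenius acting by $\Phi$ on both entries. The class $\xi$ maps to
$(\omega_g,F)$, where $F$ is the primitive of $\omega_g$ on $D$ with $F(x)=0$.
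Differentiating, one checks that
$$F=\sum_{j=1}^{k-1}(-1)^{j-1}\frac{r!}{(r+1-j)!}\,
F_j\,\omega^{r+1-j}\eta^{j-1}.$$
We conclude that $\Pi(\Phi)F=G|_D$ for some $G\in\LL(U)$. Since $U$ is
affinoid, the coordinates of $G$ in an integral basis are bounded on $D$.

By~(\ref{eqn:frobenius}), $\Phi$ acts on the coefficient of
$\omega^{r+1-j}\eta^{j-1}$ as $p^{k-1-j}u^{2j-k}\varphi$. Comparing
with~(\ref{eqn:Q}), we see that $\Pi(\Phi)$ acts on it as $p^{k-1}Q_j$. So each
$Q_jF_j$ is a non-zero constant multiple of a coordinate of $G$.
\end{proof}

Combining the two sections gives a local form of our main result.

\begin{theorem}
\label{theorem:local}
Let $p\equiv 1\bmod N$. There is a $k_0=k_0(N,p)$ such that for all
$k\geq k_0$ and all $x\in Y(\Z_p)$ with ordinary reduction, the sequence of
$G_{\Q_p}$-modules~(\ref{eqn:extension}) splits over no irreducible
$G_{\Q}$-submodule of $H$.
\end{theorem}

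\begin{proof}
Let $\lambda$ be the bound of Lemma~\ref{lemma:lambda}, and take
$k_0=k_0(p,\lambda)$. A splitting would make Lemma~\ref{lemma:bounded}
contradict Theorem~\ref{theorem:iwasawa}.
\end{proof}

Theorem~\ref{theorem:main} follows by restriction to $G_{K_{\p}}$. To see that
there are infinitely many suitable primes, let $p$ split completely in
$K(E[N])$, and let $\p\mid p$ be a prime of good reduction. Then
$p\equiv 1\bmod N$. The trace of Frobenius at $\p$ is congruent to $2 \bmod N$,
so it is non-zero. As $p\geq 7$, the reduction is ordinary.

\begin{proof}[Proof of Theorem~\ref{theorem:second main}]
Let $C$ be the given subgroup. Choose a point $P$ of order $N$, defined over a
finite extension $K'/K$, such that $(N/n)P$ generates $C$. Put $x=(E,P)$, and
let $p$ be suitable for $x$.

For $d\mid n$, let $\pi_d$ be the degeneracy map to level one which sends
$(E,P)$ to $E/\langle (N/d)P\rangle$. Let $h_d\colon H\to V_f$ be $\pi_{d*}$
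followed by projection to $V_f$. The $h_d$ are linearly independent, because
the forms $f(dz)$ are. By Theorem~\ref{theorem:main}, the $\sigma(n)$ classes
$h_d(\kappa(x))$ are linearly independent in the cohomology of $K'$.

The middle term of~(\ref{eqn:extension}) is the parabolic cohomology of $Y$
relative to $x$. So the pull-back of~(\ref{eqn:extension}) along $\pi_d^*$ is
the corresponding sequence of level one for the curve $E/C[d]$, whose
cohomology is identified with that of $E$ by the isogeny. This sequence is
defined over $K$. Hence $h_d(\kappa(x))$ is the restriction of a class
$\kappa_{f,d}$ over $K$, and $h_d$ sends the Abel--Jacobi image of
$\mathrm{Tr}_{K'/K}\Delta_x$ to $[K':K]\,\kappa_{f,d}$. This proves that
$\rho_p(f,E)\geq\sigma(n)$.

Now consider the Abel--Jacobi map followed by the maps $h_1$, with values in
$$\bigoplus_f H^1\bigl(K,V_f\otimes S(k-1)\bigr),$$
the sum being over the normalized eigenforms in $S_k(\SL_2(\Z))$. The operators
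$\pi_1^*\pi_{d*}$ and $T_l$ are induced by algebraic correspondences on $W$,
and the $T_l$ separate the forms $f$. So the $\Qpbar$-span of the image contains
every $\kappa_{f,d}$, and has dimension at least
$\sigma(n)\dim S_k(\SL_2(\Z))$.

It remains to show that algebraically trivial cycles map to zero when $E$ does
not have complex multiplication. Restriction to a finite extension of $K$ is
injective on these cohomology groups. After such a restriction, the class of an
algebraically trivial cycle comes from a Galois map
$V_pJ\otimes\Qpbar\to V_f\otimes S(k-1)$, with $J$ a Jacobian. If this map were
non-zero, we would obtain a non-zero map $V_pJ\otimes V_f^{\vee}\to S(k-1)$. By
Serre's open image theorem~\cite{Se}, $S$ is irreducible under every open
subgroup, so the latter map would be onto. But its source has at most four
distinct Hodge--Tate weights, and its target has $k-1$. This is impossible for
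$k\geq 6$.
\end{proof}

\begin{remark}
\label{remark:sign}
{\em
Let $E/\Q$ be without complex multiplication, and let $f$ have level one. By
Newton--Thorne~\cite{NT}, $\Sym^rE$ is automorphic, so
$L(f\times\Sym^rE,s)$ is a Rankin--Selberg $L$-function and satisfies the
expected functional equation. At a finite prime, $f$ is unramified with trivial
central character, so the local sign is the square of that of $\Sym^rE$. This
square is $1$, since the unitary normalization of $\Sym^rE$ is self-dual with
trivial determinant. The Hodge types $(i,j)$ of the motive with $i<j$ have
$j-i=1,3,\dots,2k-3$, each once. The sign at infinity, and hence the global
sign, is therefore
$$(-1)^{1+2+\cdots+(k-1)}=(-1)^{k/2}.$$
}
\end{remark}

\begin{example}
{\em
The curve $X_0(12)$ has infinitely many rational points. For each of the
corresponding curves $E/\Q$, Theorem~\ref{theorem:second main} gives
$\rho_p(f,E)\geq 6$ for all $f$ of level one and large weight.
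Conjecture~\ref{conj:bb} then predicts that every one of the functions
$L(f\times\Sym^{k-2}E,s)$ has a central zero of order at least six.

For an arbitrary $E/\Q$ without complex multiplication and large
$k\equiv 0\bmod 4$, the sign is $+1$ and $\rho_p(f,E)\geq 1$. The conjecture
then forces $\rho_p(f,E)\geq 2$. Can a second cycle be constructed when $E$
admits no rational isogeny?
}
\end{example}

\begin{question}
{\em
Our constant $k_0$ depends on $x$ only through the choice of a suitable prime.
Can it be chosen to depend only on $N$ and $[K:\Q]$?
}
\end{question}

\end{document}
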